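\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\dpair}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\title{On the number of Schnyder woods on orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the Schnyder woods of triangulations of orientable surfaces, as defined by Gon\c{c}alves, Knauer and L\'ev\^eque, in every positive genus. For genus $g\ge2$ and any prescribed list of outdegrees larger than three, we give an exact formula for the generating function and prove that it is a quasimodular form, with poles allowed at the cusps. We deduce that the number of rooted Schnyder woods of genus $g$ with $n$ vertices is asymptotic to $c_g16^nn^{4g-4}$. On the torus the generating function is the logarithm of an explicit infinite product, which we refine according to homology. In particular, a proportion tending to $9/13$ of all toroidal Schnyder woods lie in the canonical lattice of their triangulation.
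\end{abstract}

\section{Introduction}

Schnyder woods were first defined in the plane~\cite{Sch89}. Gon\c{c}alves and L\'ev\^eque~\cite{GL14} adapted them to the torus. Gon\c{c}alves, Knauer and L\'ev\^eque~\cite{GKL} then reached all orientable surfaces by letting Schnyder's local rule wind several times around a vertex:

\begin{definition}[Schnyder wood]\label{def:wood}
Let $G$ be a triangulation of a closed connected oriented surface. A \emph{Schnyder wood} of $G$ gives each edge a direction and a color in $\mb Z_3$, so that the following holds at each vertex $v$ for some integer $k(v)\ge1$:
\begin{itemize}
\item There are $3k(v)$ outgoing edges, colored $0,1,2,0,1,2,\ldots$ in counterclockwise order.
\item Each incoming edge of color $i$ lies between an outgoing edge of color $i+1$ and the next outgoing edge in counterclockwise order.
\end{itemize}
\end{definition}

In the plane, Bonichon~\cite{Bon05} proved that there are $C_{n+2}C_n-C_{n+1}^2$ triangulations with $n$ inner vertices equipped with a Schnyder wood, where $C_n$ is the Catalan number. This is of order $16^nn^{-5}$. Encodings by lattice paths also underlie the study of random planar Schnyder woods~\cite{LSW}.

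Enumeration is one of the planar applications listed in~\cite{GKL}, and that paper ends by asking which applications survive in higher genus. Toroidal Schnyder woods have been used for drawing~\cite{GL14} and encoding~\cite{DGL17}, and they can be computed in linear time~\cite{CFKP25}. In higher genus, Suagee~\cite{Sua} announced their existence on triangulations of large edge-width. To our knowledge, their number was not known in any positive genus, even asymptotically. We determine it here in every genus.

We allow loops and multiple edges. The contractible cycles of length $\ell\le2$, which are excluded in~\cite{GKL}, cannot occur in a Schnyder wood. Indeed, such a cycle would enclose $i$ vertices and only $3i+\ell-3$ edges. From now on a \emph{wood} is a triangulation together with a Schnyder wood, up to orientation-preserving homeomorphism. It is \emph{rooted} if one edge of color $0$ is distinguished.

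The \emph{size} $N$ of a wood is its number of edges of color $0$. By Euler's formula, a wood of genus $g$ with $n$ vertices has size $N=\sum_vk(v)=n+2g-2$. So the non-zero numbers $k(v)-1$ form a partition $\kappa=(\kappa_1,\ldots,\kappa_s)$ of $2g-2$, which we call the \emph{profile}. Let $a_\kappa(N)$ be the number of rooted woods of size $N$ and profile $\kappa$, and put
\[
F_\kappa(x)=\sum_{N\ge1}a_\kappa(N)\frac{x^N}{N},\qquad D=\sum_{i=1}^s(\kappa_i+1)=2g-2+s .
\]
Our formulas use the series $q=x+8x^2+84x^3+992x^4+\cdots$ defined by
\begin{equation}\label{eq:nome}
\frac{x}{1-16x}=q\prod_{m\ge1}\Big(\frac{1-q^{4m}}{1-q^m}\Big)^8 .
\end{equation}

In Section~\ref{sec:dec} we cut a wood along one color. The pieces are annuli, which we count exactly. What remains is described by finitely many schemes, in the manner of Chapuy, Marcus and Schaeffer~\cite{CMS09}, and by chains of cycles of unbounded length.

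In Section~\ref{sec:formula} we sum over these chains. An elliptic change of variable makes their transfer operator diagonal. This idea is borrowed from Budd's work on the winding of lattice walks~\cite{Bud20}; see also~\cite{EZ} for theta functions in the enumeration of planar orientations. The result is an exact formula for $F_\kappa$ when $g\ge2$ (Theorem~\ref{th:formula}).

Section~\ref{sec:structure} contains our two main results. For every $g\ge2$ and every profile $\kappa$, the series $F_\kappa$ is a quasimodular form in $q$, of mixed weight and with poles allowed at the cusps (Theorem~\ref{th:modular}). Moreover there is a constant $c_\kappa>0$ such that
\[
a_\kappa(N)\sim c_\kappa\,16^N N^{2g-2+s}
\]
(Theorem~\ref{th:asymptotic}). These statements play the role, for Schnyder woods, of the theorems of Bender and Canfield on the structure and asymptotics of the series counting maps of fixed genus~\cite{BC86,BC91}. They also parallel the quasimodularity of the series counting branched covers of the torus~\cite{Dij95,KZ95,EO01}. Our treatment of constant terms adapts a method developed for such series by Goujard and M\"oller~\cite{GM1,GM2} and by Oberdieck and Pixton~\cite{OP18}.

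In Section~\ref{sec:torus} we treat the torus, where the profile is empty and
\[
F_\emptyset=\log\prod_{m\ge1}\frac{1-q^{4m}}{(1-q^m)(1-q^{3m})},\qquad a_\emptyset(N)\sim\frac{13}{72}\,16^N .
\]
We refine this formula according to the homology invariant of~\cite{GKL} and compare it with small examples.

\section{Decomposition of Schnyder woods}\label{sec:dec}

\subsection{Labeled triangles}

We use the angle labeling of~\cite{GKL}. An angle has label $i$ if it lies between an outgoing edge of color $i+1$ and the next outgoing edge. At the head of an edge of color $i$, both angles have label $i$. At its tail, the left angle has label $i-1$ and the right angle has label $i+1$. Hence the angles of each face are labeled $0,1,2$ in counterclockwise order. We call such a face a \emph{labeled triangle}, and its \emph{side $j$} is the side opposite to the angle $j$. An edge of color $i$ is side $i+1$ of the triangle on its left and side $i-1$ of the triangle on its right.

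Conversely, glue labeled triangles into a closed connected oriented surface, never gluing two sides with the same number. The last rule then gives each edge a color and a direction.

\begin{lemma}\label{lem:gluing}
Such a gluing is a wood if and only if every vertex has an outgoing edge of color $0$.
\end{lemma}

\begin{proof}
The four labels around each edge are as described above. So, when turning counterclockwise around a vertex, the label stays equal to $i$ across an incoming edge of color $i$, and goes from $i+1$ to $i+2$ across an outgoing edge of color $i$. This gives the two conditions of Definition~\ref{def:wood}, with $k(v)$ equal to the number of outgoing edges of color $0$.
\end{proof}

\subsection{Cutting along one color}

A \emph{band} is a connected oriented gluing of labeled triangles in which every side $0$ is glued to a side $1$ or $2$, no other pair of sides is glued, and there is no interior vertex. Cutting a wood along all its edges of color $0$ produces a set of bands, since every vertex is incident to such an edge.

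\begin{lemma}\label{lem:band}
A band is an annulus.
\end{lemma}

\begin{proof}
Draw an arrow from each triangle across its side $0$. The arrows form one cycle with trees attached to it. The triangles of the cycle form a closed strip. A triangle that the cycle enters by side $2$ has its third side, side $1$, on one hand of the strip. A triangle entered by side $1$ has its third side, side $2$, on the other hand. Both kinds occur, as otherwise the strip would surround an interior vertex. So the strip is an annulus. One boundary consists of $L\ge1$ sides numbered $1$, and the other of $R\ge1$ sides numbered $2$.

The remaining triangles can be attached one at a time by their side $0$. Each of them replaces a boundary side by two sides, numbered $1$ and $2$, and the surface remains an annulus.
\end{proof}

The boundary that grows from the $L$ sides numbered $1$ is the \emph{first} boundary of the band. The other one is the \emph{second}.

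A \emph{skeleton} is a directed graph without sinks, not necessarily connected, with a cyclic order of the half-edges at each vertex. Its \emph{faces} are the closed walks determined by these cyclic orders, traversed with the face on the left. The edges of color $0$ of a wood form a skeleton, in which $v$ has outdegree $k(v)$. Each face of this skeleton is a boundary of a band. An edge traversed forward corresponds to a side $1$, and an edge traversed backward to a side $2$.

To a face $f$ with $a$ forward and $b$ backward steps we associate
\[
\phi_f(u)=(1+u)^a(1+1/u)^b .
\]
For Laurent polynomials $\phi,\psi$ we put
\[
\pair{\phi,\psi}_+=\sum_{k\ge1}k\,[u^k]\phi\;[u^{-k}]\psi,\qquad
\pair{\phi,\psi}=\pair{\phi,\psi}_++\pair{\psi,\phi}_+ .
\]

\begin{lemma}\label{lem:fill}
Let $f,f'$ be distinct faces of a skeleton. The number of ways to attach a band with first boundary $f$ and second boundary $f'$ is $\pair{\phi_f,\phi_{f'}}_+$.
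\end{lemma}

\begin{proof}
Encode sides $1$ and $2$ by non-commuting letters $X$ and $Y$. Let $\tr$ be the linear map sending a word to the corresponding cyclic word. Let $B$ and $C$ be the series of boundary words obtained by attaching a tree of triangles, possibly empty, to a side $1$ and to a side $2$ respectively. Then
\[
B=X+BC,\qquad C=Y+BC .
\]
Put $\tilde B=B(1-B)^{-1}$ and $\tilde C=C(1-C)^{-1}$. Give each band the weight $1/|\Aut|$ and record its two boundary words. By marking one of the $L+R$ triangles of the strip, we see that the series of bands is
\begin{equation}\label{eq:bands}
\sum_{L,R\ge1}\frac1{L+R}\binom{L+R}{L}\tr B^L\otimes\tr C^R
=\sum_{k\ge1}\frac1k\tr\tilde B^k\otimes\tr\tilde C^k .
\end{equation}
The equality follows by taking logarithms in $\frac{1-b-c}{(1-b)(1-c)}=1-\frac b{1-b}\frac c{1-c}$, with the commuting variables $b=B\otimes1$ and $c=1\otimes C$.

Since $(1+u)(1+1/u)=(1+u)+(1+1/u)$, we have the factorization
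\begin{align*}
1-(1+u)X-(1+1/u)Y&=\big(1-(1+u)B\big)\big(1-(1+1/u)C\big)\\
&=(1-B)(1-u\tilde B)(1-\tilde C/u)(1-C).
\end{align*}
The map $\tr$ vanishes on commutators, so $\tr\log$ turns products into sums. Applying $-\tr\log$ gives
\[
\sum_W\frac{\phi_W(u)\,W}{|\Aut W|}=-\tr\log(1-B)-\tr\log(1-C)+\sum_{k\ge1}\frac{u^k\tr\tilde B^k+u^{-k}\tr\tilde C^k}{k},
\]
where $W$ ranges over non-empty cyclic words and $\phi_W$ is the polynomial of a face with word $W$. Therefore the coefficient of $W\otimes W'$ in~\eqref{eq:bands} is $\pair{\phi_W,\phi_{W'}}_+/(|\Aut W||\Aut W'|)$.

Finally, a band with boundary words $W,W'$ can be identified with two given faces having these words in $|\Aut W||\Aut W'|$ ways. The automorphisms of the band act freely on these identifications, and the lemma follows.
\end{proof}

A \emph{pairing} of a skeleton is a perfect matching of its faces such that linking the matched faces connects all the components. Attaching a band to each pair creates no new vertex, so it produces a wood by Lemma~\ref{lem:gluing}. We have proved the following.

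\begin{theorem}\label{th:skeleton}
Let $H$ be a skeleton with numbered edges and let $\mu$ be a pairing of $H$. The number of woods with skeleton $H$ whose bands join the pairs of $\mu$ is
$\prod_{\{f,f'\}\in\mu}\pair{\phi_f,\phi_{f'}}$.
\end{theorem}

Note that $F_\kappa$ is the exponential generating function of the woods of profile $\kappa$ whose edges of color $0$ are numbered. So it remains to sum these products over skeletons and pairings.

\subsection{Schemes and chains}\label{sec:schemes}

The \emph{core} of a skeleton is obtained by repeatedly deleting vertices of degree one. This does not change the outdegrees of the other vertices. The skeleton is recovered by planting a plane tree, possibly without edges and directed towards its root, in each corner of the core.

Give each edge the weight $x=t^2$, and attach a variable $u$ to each face. A tree edge is traversed in both directions by one face. So the trees in one corner are counted by the series $\sigma\in\mb Q[u^{\pm1}][[t]]$ with
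\begin{equation}\label{eq:sigma}
\sigma=1+t^2(1+u)(1+1/u)\sigma^2 .
\end{equation}
Group each side of an edge of the core with the corner that follows it. The edge then contributes
\[
\xi=t\sigma(1+u)\ \text{ to the face on its left},\qquad
\eta=t\sigma(1+1/u)\ \text{ to the face on its right}.
\]

Set aside the components of the core that are directed cycles. In the other components, suppress all vertices of indegree and outdegree one. The result is a \emph{scheme}, that is, a skeleton in which each vertex of outdegree one has indegree at least two. It has \emph{profile} $\kappa$ if its other outdegrees are $\kappa_1+1,\ldots,\kappa_s+1$.

\begin{lemma}\label{lem:scheme}
A scheme of profile $\kappa$ has at most $2D$ edges. If $g\ge2$, some scheme of profile $\kappa$ has $2D$ edges and admits a pairing.
\end{lemma}

\begin{proof}
If $r$ vertices have outdegree one, there are $D+r$ edges. Counting indegrees gives $D+r\ge2r$, so $r\le D$.

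For the second claim, take a directed cycle of length $D$ and $s$ sources of outdegrees $\kappa_i+1$. Let the edges leaving the sources end at distinct vertices of the cycle, and choose the cyclic orders arbitrarily. This scheme is connected and has $D+s$ vertices and $2D$ edges. Since $D-s=2g-2$ is even, Euler's formula shows that it has an even number of faces.
\end{proof}

An edge of a scheme stands for a directed path of positive length. If the faces on its left and right have variables $u$ and $u'$, its weight is
\[
\Psi=\frac{\xi(u)\eta(u')}{1-\xi(u)\eta(u')} .
\]
A directed cycle of length $\ell$ has symmetry factor $1/\ell$ and two faces, of weights $\xi^\ell$ and $\eta^\ell$. The pairing therefore arranges the cycles into \emph{chains}, in which consecutive cycles are joined by a band. If $g=1$, the scheme is empty and there is a single closed chain. If $g\ge2$, connectivity forbids closed chains. The faces of the scheme are then matched by chains with $r\ge0$ cycles and $r+1$ bands.

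The total weight of the chains between two faces of weights $\phi$ and $\psi$ is
\[
\dpair{\phi,\psi}=\sum_{r\ge0}\pair{\phi,T^r\psi},\qquad\text{where}\quad
T\psi=\sum_{\ell\ge1}\frac1\ell\big(\xi^\ell\pair{\eta^\ell,\psi}+\eta^\ell\pair{\xi^\ell,\psi}\big).
\]
Theorem~\ref{th:skeleton} and the product rule for exponential generating functions now give:

\begin{proposition}\label{prop:schemes}
For $g\ge2$ we have $F_\kappa=\sum_{(\Lambda,\mu)}I(\Lambda,\mu)/|\Aut(\Lambda,\mu)|$. The sum is over the finitely many isomorphism classes of schemes $\Lambda$ of profile $\kappa$ with a pairing $\mu$. The series $I(\Lambda,\mu)$ is obtained from the product of the weights $\Psi$ of the edges of $\Lambda$ by applying $\dpair{\cdot,\cdot}$ to the two variables of each pair of $\mu$.
\end{proposition}

\section{Enumeration of Schnyder woods}\label{sec:formula}

\subsection{A bit of theta functions}

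Let $q=e^{2\pi i\tau}$ and $q^{1/2}=e^{\pi i\tau}$, with $\tau$ in the upper half-plane. Put
\[
\vartheta_2(q)=\sum_{j\in\mb Z}q^{(j+1/2)^2},\qquad
\vartheta_3(q)=\sum_{j\in\mb Z}q^{j^2},\qquad
t=\frac{\vartheta_2(q)^2}{4\vartheta_3(q)^2},\qquad x=t^2,\qquad \varepsilon=1-16x .
\]
Thus $q$ is the nome of the elliptic modulus $4t$. We use the following classical facts, see~\cite{BB87}. Equation~\eqref{eq:nome} holds, and
\begin{gather}
\vartheta_2(q)^2=2\vartheta_2(q^2)\vartheta_3(q^2),\qquad
\vartheta_3(q)^2=\vartheta_2(q^2)^2+\vartheta_3(q^2)^2,\label{eq:landen}\\
K(x):=\sum_{j\ge0}\binom{2j}{j}^2x^j=\vartheta_3(q)^2,\qquad
x\frac{d}{dx}=\frac1{\varepsilon K^2}\,q\frac{d}{dq}.\label{eq:K}
\end{gather}
The function $q(x)$ is analytic on the slit plane $\mb C\setminus[1/16,\infty)$, where $|q|<1$. Write $q=e^{-h}$. As $x\to1/16$ in the slit plane,
\begin{equation}\label{eq:cusp}
e^{-\pi^2/h}=\frac{\varepsilon}{16}+O(\varepsilon^2),\qquad
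\frac{\pi^2}{h}=\log\frac{16}{\varepsilon}+O(\varepsilon),\qquad
K=\frac\pi h\,(1+O(\varepsilon)).
\end{equation}

We also need the function
\[
\theta(z)=\prod_{j\ge0}(1-q^{4j}z)(1-q^{4j+4}/z).
\]
Its zeros are simple and form the set $q^{4\mb Z}$. It satisfies
\begin{equation}\label{eq:theta}
\theta(q^4/z)=\theta(z),\qquad \theta(q^4z)=\theta(1/z)=-\theta(z)/z .
\end{equation}
Define
\[
U(w)=w\,\frac{\theta(-q/w)^2}{\theta(-qw)^2},\qquad
\Xi(w)=q^{1/2}\,\frac{\theta(-w)\,\theta(-q/w)}{\theta(-qw)\,\theta(-q^2w)} .
\]
We have $U(w)=w+O(q)$ and $t=q^{1/2}+O(q^{3/2})$. So the substitution $u=U(w)$ identifies the rings $\mb Q[u^{\pm1}][[t]]$ and $\mb Q[w^{\pm1}][[q^{1/2}]]$. We make this identification from now on.

\begin{lemma}\label{lem:param}
We have $\xi=\Xi(w)$ and $\eta=\Xi(1/w)$.
\end{lemma}

\begin{proof}
The rules~\eqref{eq:theta} give
\begin{equation}\label{eq:Xi}
\Xi(q/w)=\Xi(w),\qquad \Xi(q^2w)=1/\Xi(w),\qquad \Xi(w)/\Xi(qw)=U(w).
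\end{equation}
Let $a=\Xi(w)$ and $b=\Xi(1/w)=\Xi(qw)$. The sum $a+b+1/a+1/b=\sum_{j=0}^3\Xi(q^jw)$ is a function on the elliptic curve $\mb C^*/q^{\mb Z}$ with at most one simple pole. Hence it is constant. At $w=1$, the triple product identity gives $a=b=\vartheta_2(q^2)/\vartheta_3(q^2)$. So the constant is $1/t$ by~\eqref{eq:landen}.

Since $u=a/b$, this can be rewritten as $a=t(1+ab)(1+u)$ and as $b=t(1+ab)(1+1/u)$. Thus $1+ab$ solves~\eqref{eq:sigma}, and so it equals $\sigma$.
\end{proof}

\begin{lemma}\label{lem:product}
We have
\[
1-\Xi(w)\Xi(1/w')=\frac{\theta(q)\,\theta(q^2)\,\theta(qw/w')\,\theta(q^2ww')}
{\theta(-qw)\,\theta(-q^2w)\,\theta(-q/w')\,\theta(-q^2/w')} .
\]
\end{lemma}

\begin{proof}
Fix a generic $w'$. Both sides are functions of $w$ on $\mb C^*/q^{4\mb Z}$ with the same two simple poles. By~\eqref{eq:Xi}, both vanish at $w=w'/q$ and at $w=1/(q^2w')$. Both equal $1$ at $w=-1$.
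\end{proof}

\subsection{Summation of the chains}

For $m\ge1$, let $\phi^{(m)}$ be the column vector with entries $[w^m]\phi$ and $[w^{-m}]\phi$. We write $Q=q^m$ and
\[
\mathbf a=\binom{1}{-Q^2},\qquad \bar{\mathbf a}=\binom{-Q^2}{1},\qquad
\mathbf b=\binom{1}{Q},\qquad \bar{\mathbf b}=\binom{Q}{1}.
\]
The next lemma says that neither the bands nor the cycles mix different values of $m$.

\begin{lemma}\label{lem:diagonal}
For all $\phi,\psi$ and all $m,m'\ge1$,
\begin{align}
\pair{\phi,\psi}_+&=\sum_{m\ge1}m\,(\phi^{(m)})^{\mathsf T}\,\frac{\mathbf a\bar{\mathbf a}^{\mathsf T}}{1-Q^4}\,\psi^{(m)},\label{eq:diagband}\\
\sum_{\ell\ge1}\frac1\ell\,(\xi^\ell)^{(m)}\big((\eta^\ell)^{(m')}\big)^{\mathsf T}
&=\frac{\delta_{m,m'}}{m}\,\frac{Q\,\mathbf b\bar{\mathbf b}^{\mathsf T}}{1-Q^4}.\label{eq:diagcycle}
\end{align}
\end{lemma}

\begin{proof}
Let $e_m=w^m+Q^2w^{-m}$ and $\bar e_m=w^{-m}+Q^2w^m$. Both sides of~\eqref{eq:diagband} are bilinear over $\mb Q[[q^{1/2}]]$, and the elements $1,e_m,\bar e_m$ span our ring modulo any power of $q$. So it suffices to check~\eqref{eq:diagband} on these elements. The series involved then converge for small $q$, and we may take $q$ small and positive.

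The function $U$ is holomorphic on the annulus $q^2\le|w|\le1$ and invariant under $w\mapsto q^2/w$. It has modulus one on the boundary, and its only zero in the annulus is the double zero $-q$. So it is a double branched covering of the unit disk, whose sheets are exchanged by $w\mapsto q^2/w$. Since $e_m$ is invariant under this involution, it is a holomorphic function of $u$ in the disk and contains no negative power of $u$. As $U(1/w)=1/U(w)$, the series $\bar e_m$ contains no positive power of $u$. Hence the only values of $\pair{\cdot,\cdot}_+$ on our elements that can be non-zero are
\[
\pair{e_m,\bar e_{m'}}_+=\frac1{2\pi i}\oint_{|u|=1}\bar e_{m'}\,de_m
=\frac1{2\pi i}\oint_{|w|=1}\bar e_{m'}\,de_m=\delta_{m,m'}\,m(1-Q^4).
\]
The right side of~\eqref{eq:diagband} takes the same values.

For~\eqref{eq:diagcycle}, use $-\log\theta(z)=\sum_{m\ge1}(z^m+Q^4z^{-m})/(m(1-Q^4))$ in Lemma~\ref{lem:product}. Up to terms that depend on at most one of $w$ and $w'$, the series $-\log(1-\Xi(w)\Xi(1/w'))$ equals
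\[
\sum_{m\ge1}\frac{Q\,(w^m+Qw^{-m})(Qw'^m+w'^{-m})}{m(1-Q^4)} .\qedhere
\]
\end{proof}

Accordingly, a band and a cycle are represented by the matrices
\[
P=\frac{\mathbf a\bar{\mathbf a}^{\mathsf T}+\bar{\mathbf a}\mathbf a^{\mathsf T}}{1-Q^4},\qquad
R=\frac{Q\,(\mathbf b\bar{\mathbf b}^{\mathsf T}+\bar{\mathbf b}\mathbf b^{\mathsf T})}{1-Q^4}.
\]
Both have the eigenvectors $(1,1)$ and $(1,-1)$, with eigenvalues
\begin{equation}\label{eq:eigen}
\frac{1-Q^2}{1+Q^2},\ -\frac{1+Q^2}{1-Q^2}\quad\text{for }P,\qquad
\frac{Q(1+Q)^2}{1-Q^4},\ -\frac{Q(1-Q)^2}{1-Q^4}\quad\text{for }R.
\end{equation}
It follows that
\begin{equation}\label{eq:inverse}
P^{-1}-R=\frac{(1-Q)(1-Q^3)}{1-Q^4}\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
For $m\in\mb Z\setminus\{0\}$ define
\[
\omega_m=m\,\frac{1+q^m+q^{2m}+q^{3m}}{1-q^{3m}} ,
\]
and note that $\omega_{-m}=\omega_m$. We can now state the general formula.

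\begin{theorem}\label{th:formula}
For $g\ge2$ we have $F_\kappa=\sum_{(\Lambda,\mu)}I(\Lambda,\mu)/|\Aut(\Lambda,\mu)|$, where the sum is over the schemes of profile $\kappa$ with a pairing. If the pairs of $\mu$ are $\{f_1,f_1'\},\ldots,\{f_j,f_j'\}$, then
\begin{equation}\label{eq:I}
I(\Lambda,\mu)=\sum_{m_1,\ldots,m_j\ne0}\omega_{m_1}\cdots\omega_{m_j}\,
\Big[\prod_{i=1}^jw_{f_i}^{m_i}w_{f_i'}^{-m_i}\Big]\prod_{e\in E(\Lambda)}\Psi(w_{l(e)},w_{r(e)}).
\end{equation}
Here $l(e)$ and $r(e)$ are the faces on the left and on the right of $e$, and
\begin{equation}\label{eq:Psi}
\Psi(w,w')=q\,\frac{\theta(-w)\,\theta(-q/w)\,\theta(-1/w')\,\theta(-qw')}
{\theta(q)\,\theta(q^2)\,\theta(qw/w')\,\theta(q^2ww')} .
\end{equation}
The function $F_\kappa$ is holomorphic for $|q|<1$, and hence for $x$ in the slit plane.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:diagonal}, we have $\pair{\phi,T^r\psi}=\sum_{m\ge1}m\,(\phi^{(m)})^{\mathsf T}P(RP)^r\psi^{(m)}$. Since $\sum_rP(RP)^r=(P^{-1}-R)^{-1}$, equation~\eqref{eq:inverse} gives
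\[
\dpair{\phi,\psi}=\sum_{m\ne0}\omega_m\,[w^m]\phi\;[w^{-m}]\psi .
\]
So~\eqref{eq:I} follows from Proposition~\ref{prop:schemes}, and~\eqref{eq:Psi} follows from Lemmas~\ref{lem:param} and~\ref{lem:product}.

Fix $\rho<1$. The function $\Psi$ is holomorphic for $|q|\le\rho$ and $\rho^{1/4}\le|w|,|w'|\le\rho^{-1/4}$. So the coefficients in~\eqref{eq:I} decay exponentially in $\sum|m_i|$, and the sum converges uniformly for $|q|\le\rho$.
\end{proof}

\section{Structure of the generating functions}\label{sec:structure}

Throughout this section $g\ge2$.

\subsection{Quasimodularity}

Let $\mc M$ be the ring generated by the Eisenstein series $E_2(\tau)$ and by the modular forms of all integer weights for $\Gamma(24)$ that are holomorphic on the upper half-plane and meromorphic at the cusps. We call its elements \emph{quasimodular forms of level $24$}. Define
\[
\Theta(z)=\prod_{j\ge0}(1-q^{12j}z)(1-q^{12j+12}/z),\qquad
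Z_j(z)=\Big(z\frac d{dz}\Big)^{j+1}\log\Theta(z)\quad(j\ge0).
\]
The products give
\begin{gather}
\theta(z)=\Theta(z)\Theta(q^4z)\Theta(q^8z),\qquad
\Theta(z^2)=\Theta(z)\Theta(-z)\Theta(q^6z)\Theta(-q^6z),\label{eq:split}\\
Z_0(q^{12}z)=Z_0(z)-1,\qquad Z_0(1/z)=1-Z_0(z),\label{eq:Z}\\
Z_1(z)=-\sum_{m\ne0}\frac{m\,z^m}{1-q^{12m}}\qquad\text{for }|q|^{12}<|z|<1.\label{eq:Z1}
\end{gather}

Let $\Omega=\{\pm q^{i/2}:i\in\mb Z\}$. Its elements are torsion points of $\mb C^*/q^{12\mb Z}$, with coordinates $(i/24,i'/2)$ in the basis $(12\tau,1)$. A matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma(24)$ acts on $12\tau$ as $\left(\begin{smallmatrix}a&12b\\c/12&d\end{smallmatrix}\right)$, which fixes these coordinates modulo $\mb Z^2$.

The Laurent coefficients of $Z_0$ at a torsion point are Eisenstein series, up to additive constants (see \cite[Chapter~4]{DS05}). This gives two standard facts:
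\begin{itemize}
\item For $c\in\Omega$, all Laurent coefficients of $Z_0(ce^y)$ at $y=0$ belong to $\mc M$.
\item For $c,c'\in\Omega\setminus q^{12\mb Z}$, the difference $Z_1(c)-Z_1(c')$ is a modular form of weight $2$ for $\Gamma(24)$. It is a constant multiple of a difference of two values of the Weierstrass function.
\end{itemize}

Let $\mc R_n$ be the ring of functions of $\tau,w_1,\ldots,w_n$ generated over $\mc M$ by
\[
Z_j(cw_a)\quad(c\in\Omega)\qquad\text{and}\qquad Z_j(q^iw_aw_b^{\pm1})\quad(i\in\mb Z,\ a\ne b),
\]
for all $j\ge0$. By~\eqref{eq:split}, it also contains $Z_j(q^iw_a^2)$. By~\eqref{eq:Z}, the argument of any of these functions may be replaced by its inverse.

\begin{lemma}\label{lem:PsiR}
We have $\Psi(w_1,w_2)\in\mc R_2$ and $\Psi(w_1,w_1)\in\mc R_1$.
\end{lemma}

\begin{proof}
Let $A(w)=w\,\Xi'(w)/\Xi(w)$. Then
\[
A(w)\Psi(w,w')=-w\frac{\partial}{\partial w}\log\big(1-\Xi(w)\Xi(1/w')\big).
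\]
By Lemma~\ref{lem:product} and~\eqref{eq:split}, the right side is in $\mc R_2$ and its restriction to $w'=w$ is in $\mc R_1$. It remains to show that $1/A\in\mc R_1$.

The function $\Xi$ has degree two on $\mb C^*/q^{4\mb Z}$, with simple zeros and poles. Its four critical points are the fixed points $\pm q^{1/2},\pm q^{5/2}$ of $w\mapsto q/w$, and they are simple. So $1/A$ has twelve simple poles $c\in\Omega$ modulo $q^{12\mb Z}$, and it vanishes at $w=-1$. The numbers $1/(cA'(c))$ sum to zero by the residue theorem. Comparing poles and the values at $-1$, we obtain
\[
\frac1{A(w)}=\sum_c\frac{Z_0(w/c)-Z_0(-1/c)}{cA'(c)} .
\]
By the definition of $\Xi$ and~\eqref{eq:split}, each $cA'(c)$ is a sum of six values of $Z_1$ minus six others, all taken at points of $\Omega\setminus q^{12\mb Z}$. So it is a modular form of weight $2$. It has no zero in the upper half-plane, since the critical points are always simple. Hence its inverse is in $\mc M$.
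\end{proof}

\begin{lemma}\label{lem:mean}
Let $1,\rho_1,\ldots,\rho_n$ be real numbers that are linearly independent over $\mb Q$. The mean value of any $\Phi\in\mc R_n$ on the torus $|w_a|=|q|^{\rho_a}$, $1\le a\le n$, belongs to $\mc M$.
\end{lemma}

\begin{proof}
No generator has a pole on this torus. Since $\mc R_0=\mc M$, it suffices to show that the mean over $w_n$ agrees with an element of $\mc R_{n-1}$ on the remaining torus.

Let $\Delta\Phi=\Phi(\ldots,q^{12}w_n)-\Phi(\ldots,w_n)$. By~\eqref{eq:Z}, this shift changes each generator by a constant, so $\Delta^j\Phi=0$ for large $j$. The function $Y=-Z_0(w_n)$ satisfies $\Delta Y=1$. Define
\[
\Phi^*=\sum_{j\ge0}(-1)^j\binom{Y+j}{j+1}\Delta^j\Phi\ \in\mc R_n .
\]
Then
\[
\Delta\Phi^*=\sum_{j\ge0}(-1)^j\Big(\binom{Y+j}{j}\Delta^j\Phi+\binom{Y+j+1}{j+1}\Delta^{j+1}\Phi\Big)=\Phi .
\]
So the mean of $\Phi$ over $w_n$ is minus the sum of the residues of $\Phi^*\,dw_n/w_n$ in the annulus $|q|^{\rho_n+12}<|w_n|<|q|^{\rho_n}$.

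The possible poles are the points $z=c\in\Omega$ and $z=q^iw_a^{\pm1}$ with $a<n$. They are pairwise distinct, and which of them lie in the annulus depends only on $\rho_1,\ldots,\rho_n$. Substitute $w_n=ze^y$ in a generator involving $w_n$. Its argument becomes $e^y$ times one of
\[
c',\qquad c'w_b^{\pm1},\qquad q^{i'}w_a^{\pm1}w_b^{\pm1}\ \ (b\ne a),\qquad q^{i'}w_a^{\pm2},
\]
with $c'\in\Omega$ and $i'\in\mb Z$. In each case the Laurent coefficients in $y$ lie in $\mc R_{n-1}$. So does the residue, which is the coefficient of $y^{-1}$ in $\Phi^*$.
\end{proof}

\begin{theorem}\label{th:modular}
For every $g\ge2$ and every partition $\kappa$ of $2g-2$, the series $F_\kappa$ is a quasimodular form of level $24$. In particular, it is a polynomial in $K(x)$, $1/K(x)$ and $K'(x)$ whose coefficients are algebraic functions of $x$.
\end{theorem}

\begin{proof}
We have
\[
\omega_m=\frac{m\,(1+q^m+q^{2m}+q^{3m})(1+q^{3m}+q^{6m}+q^{9m})}{1-q^{12m}} .
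\]
So~\eqref{eq:I} is a finite sum of expressions of the same form, in which $\omega_{m_i}$ is replaced by $m_iq^{d_im_i}/(1-q^{12m_i})$ for some integers $0\le d_i\le12$. Consider one of them. Each face belongs to only one pair, so we can choose numbers $|\rho_f|<1/4$ as in Lemma~\ref{lem:mean} with $0<d_i+\rho_{f_i'}-\rho_{f_i}<12$ for all $i$. By~\eqref{eq:Z1}, the expression is the mean value of
\[
(-1)^j\prod_{i=1}^jZ_1(q^{d_i}w_{f_i'}/w_{f_i})\prod_e\Psi(w_{l(e)},w_{r(e)})
\]
on the torus $|w_f|=|q|^{\rho_f}$. It lies in $\mc M$ by Lemmas~\ref{lem:PsiR} and~\ref{lem:mean}.

For the last claim, recall that $K$ is a modular form of weight one. A form of weight $k$ is $K^k$ times a modular function, and modular functions are algebraic in $x$. Finally, $E_2/12$ differs from $q\frac d{dq}\log K=x\varepsilon KK'$ by a form of weight two.
\end{proof}

\subsection{Asymptotics}

Quasimodularity determines the shape of the singularity of $F_\kappa$ at $x=1/16$. To find its exponent, we bound $F_\kappa$ from both sides for real $x$. In the next two lemmas, $\varepsilon>0$ is small, and $c$ and $C$ denote positive constants that depend only on $\kappa$.

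\begin{lemma}\label{lem:upper}
We have $F_\kappa(x)\le C\varepsilon^{-D}$.
\end{lemma}

\begin{proof}
Recall that $q=e^{-h}$. The triple product identity and Poisson summation give
\[
\theta(-q^2e^{i\varphi})=\nu\sum_{j\in\mb Z}e^{-(\varphi-2\pi j)^2/8h},
\]
where $\nu>0$ depends only on $h$. Let $\|\cdot\|$ denote the distance to $2\pi\mb Z$. For $|\operatorname{Im}\varphi|\le3h$, the sum has modulus at most $Ce^{-\|\operatorname{Re}\varphi\|^2/8h}$.

For $|\operatorname{Im}\varphi|\le3h/2$, it also has modulus at least $ce^{-\|\operatorname{Re}\varphi\|^2/8h}$. To see this, assume by symmetry that $0\le\operatorname{Re}\varphi\le\pi$. The ratio of the term $j=1$ to the term $j=0$ is $e^{-\pi(\pi-\varphi)/2h}$. Its argument lies in $[-3\pi/4,3\pi/4]$, so it stays away from $-1$. The other terms are exponentially smaller than the term $j=0$.

Now let $q^{1/4}\le|w|,|w'|\le q^{-1/4}$, and let $\alpha,\beta\in[-\pi,\pi]$ be the arguments of $w,w'$. Apply the upper bound to the numerator of~\eqref{eq:Psi} and the lower bound to its denominator. The factors $\nu$ cancel, and
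\[
-2\alpha^2-2\beta^2+2\pi^2+(\pi-\|\alpha-\beta\|)^2+(\pi-\|\alpha+\beta\|)^2=4\pi^2-4\pi\max(|\alpha|,|\beta|).
\]
With~\eqref{eq:cusp}, this yields
\[
|\Psi(w,w')|\le C\varepsilon^{-1/2}e^{-\pi(|\alpha|+|\beta|)/4h}.
\]

We bound the coefficient in~\eqref{eq:I} by Cauchy's formula. We take $|w_f|=q^{-1/4}$ if the exponent of $w_f$ is positive, and $|w_f|=q^{1/4}$ otherwise. Each of the $2j$ faces is incident to an edge, so integrating over its argument gives a factor $O(h)$. There are at most $2D$ edges by Lemma~\ref{lem:scheme}. So the coefficient has modulus at most
\[
C\varepsilon^{-D}h^{2j}\prod_{i=1}^je^{-h|m_i|/2}.
\]
Finally $\omega_m\le C(|m|+1/h)$, so $\sum_m\omega_me^{-h|m|/2}\le Ch^{-2}$.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $F_\kappa(x)\ge c\varepsilon^{-D}$.
\end{lemma}

\begin{proof}
Let $M=\lceil\varepsilon^{-1/2}\rceil$. Fix a scheme with $2D$ edges and a pairing, as given by Lemma~\ref{lem:scheme}. Replace each edge by a path of length between $M$ and $2M$. Each face $f$ then has $\ell_f$ corners, with $M\le\ell_f\le CM$. Plant in $f$ trees with a total of $j_f$ edges, where $M^2\le j_f\le2M^2$. The face now has length $n_f=\ell_f+2j_f$, and the size $N$ satisfies $2N=\sum_fn_f\le CM^2$.

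By the local limit theorem for binomial coefficients, the number of choices of the trees in $f$ is
\[
\frac{\ell_f}{n_f}\binom{n_f}{j_f}\ge c\,\frac{2^{n_f}}{M^2}.
\]
The numbers of forward and backward steps of $f$ differ by at most $\ell_f$. So the same theorem gives $[u^k]\phi_f\ge c\,2^{n_f}/M$ for $|k|\le M$. Hence $\pair{\phi_f,\phi_{f'}}\ge c\,2^{n_f+n_{f'}}$.

By Theorem~\ref{th:skeleton}, each choice of the path lengths and of the numbers $j_f$ contributes at least $c\,(16x)^N\prod_fM^{-2}$ to $F_\kappa(x)$. Here the constant absorbs the automorphisms of the scheme. Moreover $(16x)^N=(1-\varepsilon)^N\ge c$. There are at least $M^{2D}\prod_fM^2$ choices, so $F_\kappa(x)\ge cM^{2D}$.
\end{proof}

\begin{theorem}\label{th:asymptotic}
For every $g\ge2$ and every partition $\kappa$ of $2g-2$ into $s$ parts, there is a constant $c_\kappa>0$ such that
\[
a_\kappa(N)=c_\kappa\,16^NN^{2g-2+s}\big(1+O(1/\log N)\big).
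\]
\end{theorem}

\begin{proof}
Apply the transformation $\tau\mapsto-1/\tau$, and note that $e^{-2\pi i/\tau}=e^{-4\pi^2/h}$. This writes every element of $\mc M$ as a finite sum $\sum_{j\in\mb Z}h^{-j}f_j(e^{-\pi^2/6h})$, where each $f_j$ is meromorphic at $0$. By Theorem~\ref{th:modular} and~\eqref{eq:cusp}, there are $c\ne0$, $r\in\mb Q$ and $j\in\mb Z$ such that
\[
F_\kappa(x)=c\,\varepsilon^{-r}\log^j(1/\varepsilon)\,\big(1+O(1/|\log\varepsilon|)\big)
\]
as $x\to1/16$ in the slit plane. Lemmas~\ref{lem:upper} and~\ref{lem:lower} force $r=D$, $j=0$ and $c>0$. Since $F_\kappa$ is analytic in the slit plane, the transfer theorem of Flajolet and Odlyzko~\cite{FO90} gives
\[
\frac{a_\kappa(N)}N=\frac{c}{(D-1)!}\,16^NN^{D-1}\big(1+O(1/\log N)\big).\qedhere
\]
\end{proof}

The exponent is largest for $\kappa=(1,\ldots,1)$, so we obtain:

\begin{corollary}
For $g\ge2$, the number of rooted woods of genus $g$ with $n$ vertices is asymptotic to $c_g16^nn^{4g-4}$ for some $c_g>0$. In all but a proportion $O(1/n)$ of them, exactly $2g-2$ vertices have outdegree six and the others have outdegree three.
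\end{corollary}

\section{Toroidal triangulations}\label{sec:torus}

\subsection{The twist of a Schnyder wood}

On the torus every vertex has outdegree three, and the size is the number of vertices. For a cycle $C$ with a direction of traversal, let $\gamma(C)$ be the number of edges leaving $C$ on its right minus the number leaving it on its left. On non-contractible cycles, $\gamma$ depends linearly on the homology class~\cite[Lemma~5.4]{GKL}. So the number
\[
d=\tfrac16\gcd(\gamma(B_1),\gamma(B_2))
\]
is the same for all pairs of cycles $B_1,B_2$ that form a basis for the homology. We call it the \emph{twist}. Woods of twist $0$ are called \emph{balanced}. On a given triangulation, their orientations form the canonical distributive lattice of~\cite{GKL}, which is the one used for encoding in~\cite{DGL17}.

By Section~\ref{sec:schemes}, a toroidal wood consists of one closed chain. Choose a starting cycle and a direction along the chain. Let $H_1,\ldots,H_r$ be the successive components of the skeleton, and let $C_i$ be the directed cycle of $H_i$. Let $f_i$ be the face by which the chain leaves $H_i$. We define two signs:
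\begin{itemize}
\item $\alpha_i=1$ if $f_i$ is on the left of $C_i$, and $\alpha_i=-1$ otherwise;
\item $\beta_i=1$ if $f_i$ is the first boundary of its band, and $\beta_i=-1$ otherwise.
\end{itemize}

\begin{lemma}\label{lem:twist}
The twist is the integer $\frac12\left|\sum_i(\alpha_i-\beta_i)\right|$.
\end{lemma}

\begin{proof}
List the half-edges at each vertex counterclockwise, starting with the outgoing edge of color $0$. Give them \emph{positions} as follows:
\[
\begin{array}{c|cccccc}
\text{half-edge}&\text{out }0&\text{in }2&\text{out }1&\text{in }0&\text{out }2&\text{in }1\\\hline
\text{position}&0&1&2&3&4&5
\end{array}
\]
Positions do not decrease along the list, and the outgoing edges occupy the even positions. Suppose a cycle reaches a vertex by a half-edge of position $p$ and leaves it by one of position $p'$. Counting the even positions on each side shows that the vertex contributes $p'-p\pm3$ to $\gamma$. The sign is $+$ exactly when the second half-edge precedes the first in the list. In particular $\gamma(C_1)=0$.

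In the band attached to $f_i$, take a triangle of the strip whose third side is side $1$, and let $e_i$ be its side $0$. This edge joins the two boundaries. Its end on the first boundary is at the angle labeled $2$. So this end is the head of an edge of color $2$ or the tail of an edge of color $1$, and it has position $1$ or $2$. Therefore, if $e_i$ has position $p_i$ at its end on $f_i$, it has position $p_i+3\beta_i$ at its other end.

Join $e_{i-1}$ to $e_i$ by the following path in $H_i$. Go forward along edges of color $0$ until reaching the vertex $v_i$ of $C_i$ that is closest to the start of $e_i$. Then go backward to the start of $e_i$. The edges $e_i$ and these paths form a cycle $B$ that crosses $C_1$ once. So $C_1$ and $B$ form a basis for the homology.

On the path in $H_i$, each vertex before $v_i$ is left at position $0$ and contributes $3-p$, and the next vertex is reached at position $3$. Each vertex after $v_i$ is reached at position $0$ and contributes $p'-3$, and the previous vertex is left at position $3$. At $v_i$, the cycle $B$ leaves on the side of $f_i$, and it arrives along $C_i$ or from the other side. So the sign at $v_i$ is $\alpha_i$. In total the path contributes
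\[
p_i-(p_{i-1}+3\beta_{i-1})+3\alpha_i .
\]
Summing over $i$ gives $\gamma(B)=3\sum_i(\alpha_i-\beta_i)$.
\end{proof}

\subsection{Product formulas}

Let $F^{(d)}$ be the part of $F_\emptyset$ that counts the woods of twist $d$.

\begin{theorem}\label{th:torus}
We have
\[
F^{(0)}=\log\prod_{m\ge1}\frac{1-q^{4m}}{1-q^m},\qquad
F^{(d)}=\frac1d\,\frac{q^{3d}}{1-q^{3d}}\quad(d\ge1),
\]
and hence
\[
F_\emptyset=\log\prod_{m\ge1}\frac{1-q^{4m}}{(1-q^m)(1-q^{3m})} .
\]
\end{theorem}

\begin{proof}
Give the $i$-th cycle of the chain the weight $y^{\alpha_i}$ and the $i$-th band the weight $y^{-\beta_i}$. By Lemma~\ref{lem:diagonal}, this replaces the matrices $R$ and $P$ by
\[
R_y=\frac{Q\,(y\,\bar{\mathbf b}\mathbf b^{\mathsf T}+y^{-1}\mathbf b\bar{\mathbf b}^{\mathsf T})}{1-Q^4},\qquad
P_y=\frac{y^{-1}\mathbf a\bar{\mathbf a}^{\mathsf T}+y\,\bar{\mathbf a}\mathbf a^{\mathsf T}}{1-Q^4}.
\]
A closed chain with $r$ cycles has $2r$ choices of a starting cycle and a direction. Reversing the direction changes all the signs. So Lemma~\ref{lem:twist} gives
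\begin{equation}\label{eq:trace}
\sum_{d\ge0}F^{(d)}\,\frac{y^{2d}+y^{-2d}}2
=\sum_{m\ge1}\sum_{r\ge1}\frac{\operatorname{Tr}(R_yP_y)^r}{2r}
=-\frac12\sum_{m\ge1}\log\det(1-R_yP_y).
\end{equation}

The determinants of $R_y$ and $P_y$ do not depend on $y$. Since $\mathbf b^{\mathsf T}\mathbf a=\bar{\mathbf b}^{\mathsf T}\bar{\mathbf a}=1-Q^3$ and $\mathbf b^{\mathsf T}\bar{\mathbf a}=\bar{\mathbf b}^{\mathsf T}\mathbf a=Q-Q^2$, we have
\[
\operatorname{Tr}(R_yP_y)=\frac{2Q(1-Q^3)^2+(y^2+y^{-2})\,Q^3(1-Q)^2}{(1-Q^4)^2}.
\]
At $y=1$, equation~\eqref{eq:inverse} and $\det P=-1$ give $\det(1-RP)=(1-Q)^2(1-Q^3)^2/(1-Q^4)^2$. Therefore
\[
\det(1-R_yP_y)=\frac{(1-Q)^2(1-y^2Q^3)(1-y^{-2}Q^3)}{(1-Q^4)^2}.
\]
The theorem follows by comparing the powers of $y$ in~\eqref{eq:trace}.
\end{proof}

By~\eqref{eq:nome} we have $F^{(0)}=\frac18\log\frac{x}{q\varepsilon}$. Using~\eqref{eq:K}, the series of rooted woods of twist $0$ and of twist $d\ge1$ are
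\begin{equation}\label{eq:rooted}
x\frac{dF^{(0)}}{dx}=\frac{1-K(x)^{-2}}{8\,(1-16x)},\qquad
x\frac{dF^{(d)}}{dx}=\frac{3q^{3d}}{(1-q^{3d})^2\,(1-16x)\,K(x)^2}.
\end{equation}

\begin{corollary}\label{cor:torus}
The number of rooted toroidal woods with $n$ vertices is asymptotic to $\frac{13}{72}16^n$. If one of them is chosen uniformly at random, then as $n\to\infty$:
\begin{itemize}
\item it is balanced with probability tending to $9/13$;
\item it has twist $d\ge1$ with probability tending to $24/(13\pi^2d^2)$;
\item its edges of color $0$ form a connected graph with probability tending to $9(4+\pi)/(13\pi^2)$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $x\to1/16$ in the slit plane. By~\eqref{eq:cusp}, both $h$ and its argument tend to $0$, and $K\sim\pi/h$. So the two series in~\eqref{eq:rooted} are asymptotic to $1/(8\varepsilon)$ and $1/(3\pi^2d^2\varepsilon)$. The transformation law of $E_2$ gives
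\[
\sum_{d\ge1}\frac{q^{3d}}{(1-q^{3d})^2}=\frac{1-E_2(3\tau)}{24}\sim\frac{\pi^2}{54h^2}.
\]
Thus the series of all rooted woods is asymptotic to $(\frac18+\frac1{18})/\varepsilon=13/(72\varepsilon)$.

The woods with connected skeleton form the term $r=1$ of~\eqref{eq:trace} at $y=1$. By~\eqref{eq:eigen}, this term is $\sum_{m\ge1}f(mh)$, where
\[
f(v)=\frac12\Big(\frac{Q(1+Q)^2}{(1+Q^2)^2}+\frac{Q}{(1+Q)^2}\Big),\qquad Q=e^{-v}.
\]
The corresponding rooted series is $-\sum_mmf'(mh)/(\varepsilon K^2)$. The Riemann sum $-h^2\sum_mmf'(mh)$ tends to $-\int_0^\infty vf'(v)\,dv=\int_0^\infty f(v)\,dv=(4+\pi)/8$. So this series is asymptotic to $(4+\pi)/(8\pi^2\varepsilon)$.

All these series are analytic in the slit plane, and the claims follow from the transfer theorem~\cite{FO90}.
\end{proof}

\subsection{Small examples}

By~\eqref{eq:rooted}, the first numbers of rooted toroidal woods are:
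\[
\begin{array}{c|cccc}
\text{vertices}&1&2&3&4\\\hline
\text{balanced}&1&19&328&5491\\
\text{twist }1&0&0&3&96
\end{array}
\]

The second column can be checked by hand. Three toroidal triangulations with two vertices have a simple universal cover. Their degrees are $(6,6)$, $(4,8)$ and $(3,9)$. They carry $18$, $12$ and $6$ Schnyder woods and have $4$, $4$ and $3$ orientation-preserving automorphisms. This gives $2\,(18/4+12/4+6/3)=19$ rooted woods.

The lattice example of~\cite[Section~5.3]{GKL} is a triangulation with three vertices and six orientation-preserving automorphisms. It has two Schnyder orientations outside the canonical lattice, and they satisfy $\gamma=\pm6$ on a horizontal cycle. Each has three colorings and three choices of a root, which gives $2\cdot3\cdot3/6=3$ rooted woods. So this example accounts for all the unbalanced woods with at most three vertices.

\section{Conclusions}

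We have counted Schnyder woods of triangulations on every orientable surface of positive genus. The counts are summed over all triangulations, so they do not decide whether a given triangulation has a Schnyder wood.

The proof of Theorem~\ref{th:modular} is a finite procedure for computing $F_\kappa$, and hence $c_\kappa$, but we have no closed formula for these constants when $g\ge2$. The exponent $2g-2+s$ is one less than the complex dimension of the stratum of abelian differentials with zeros of orders $\kappa$. The same exponent governs the torus covers counted in~\cite{EO01}, where the constant is given by the volume of the stratum. We do not know whether $c_\kappa$ has a similar meaning. It also remains to count the Schnyder woods of general maps defined in~\cite{GKL}, where an edge may carry two directions.

\begin{thebibliography}{99}

\bibitem{BC86} E.~A. Bender and E.~R. Canfield, The asymptotic number of rooted maps on a surface, \emph{J. Combin. Theory Ser. A} 43 (1986).

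\bibitem{BC91} E.~A. Bender and E.~R. Canfield, The number of rooted maps on an orientable surface, \emph{J. Combin. Theory Ser. B} 53 (1991).

\bibitem{Bon05} N. Bonichon, A bijection between realizers of maximal plane graphs and pairs of non-crossing Dyck paths, \emph{Discrete Math.} 298 (2005).

\bibitem{BB87} J.~M. Borwein and P.~B. Borwein, \emph{Pi and the AGM}, Wiley, 1987.

\bibitem{Bud20} T. Budd, Winding of simple walks on the square lattice, \emph{J. Combin. Theory Ser. A} 172 (2020).

\bibitem{CFKP25} L. Castelli Aleardi, \'E. Fusy, J.-C. Ko and R.-S. Puscasu, Computation of toroidal Schnyder woods made simple and fast: from theory to practice, \emph{SoCG 2025}, LIPIcs 332, article 30.

\bibitem{CMS09} G. Chapuy, M. Marcus and G. Schaeffer, A bijection for rooted maps on orientable surfaces, \emph{SIAM J. Discrete Math.} 23 (2009).

\bibitem{DGL17} V. Despr\'e, D. Gon\c{c}alves and B. L\'ev\^eque, Encoding toroidal triangulations, \emph{Discrete Comput. Geom.} 57 (2017).

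\bibitem{DS05} F. Diamond and J. Shurman, \emph{A First Course in Modular Forms}, Springer, 2005.

\bibitem{Dij95} R. Dijkgraaf, Mirror symmetry and elliptic curves, in \emph{The Moduli Space of Curves}, Birkh\"auser, 1995.

\bibitem{EZ} A. Elvey Price and P. Zinn-Justin, The six-vertex model on random planar maps revisited, arXiv:2007.07928.

\bibitem{EO01} A. Eskin and A. Okounkov, Asymptotics of numbers of branched coverings of a torus and volumes of moduli spaces of holomorphic differentials, \emph{Invent. Math.} 145 (2001).

\bibitem{FO90} P. Flajolet and A. Odlyzko, Singularity analysis of generating functions, \emph{SIAM J. Discrete Math.} 3 (1990).

\bibitem{GKL} D. Gon\c{c}alves, K. Knauer and B. L\'ev\^eque, On the structure of Schnyder woods on orientable surfaces, arXiv:1501.05475.

\bibitem{GL14} D. Gon\c{c}alves and B. L\'ev\^eque, Toroidal maps: Schnyder woods, orthogonal surfaces and straight-line representations, \emph{Discrete Comput. Geom.} 51 (2014).

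\bibitem{GM1} E. Goujard and M. M\"oller, Counting Feynman-like graphs: quasimodularity and Siegel--Veech weight, arXiv:1609.01658.

\bibitem{GM2} E. Goujard and M. M\"oller, Pillowcase covers: counting Feynman-like graphs associated with quadratic differentials, arXiv:1809.05016.

\bibitem{KZ95} M. Kaneko and D. Zagier, A generalized Jacobi theta function and quasimodular forms, in \emph{The Moduli Space of Curves}, Birkh\"auser, 1995.

\bibitem{LSW} Y. Li, X. Sun and S.~S. Watson, Schnyder woods, SLE$_{16}$, and Liouville quantum gravity, arXiv:1705.03573.

\bibitem{OP18} G. Oberdieck and A. Pixton, Holomorphic anomaly equations and the Igusa cusp form conjecture, \emph{Invent. Math.} 213 (2018).

\bibitem{Sch89} W. Schnyder, Planar graphs and poset dimension, \emph{Order} 5 (1989).

\bibitem{Sua} J.~T. Suagee, Generalized Schnyder woods for surface triangulations, AMS meeting abstract 1163-05-1097 (2020).

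\end{thebibliography}

\end{document}
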